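# A direct proof of the deformation theorem for Vietoris–Rips complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mémoli and Wang proved that, for a compact metric space, the inclusion of the Vietoris–Rips complex at scale $r$ into the one at scale $s$ is a homotopy equivalence whenever $[r,s)$ contains no weak-slope critical value of the diameter. We prove this by writing down a single homotopy. The proof starts from the definition of weak slope and uses only compactness and Whitehead's theorem. It also works under a strictly weaker hypothesis.

## 1. Introduction

Throughout, $(X,d)$ is a nonempty compact metric space and $0<r<s$. The Vietoris–Rips complex $\mathrm{VR}(X;r)$ has as simplices the nonempty finite subsets of $X$ of diameter less than $r$. We write $R_r$ for its geometric realization. Its points are the formal convex combinations $p=\sum p_x[x]$ whose support $\operatorname{supp}p=\{x:p_x>0\}$ is a simplex. We put $c_+=\max(c,0)$.

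Give $X^N$ the maximum metric, also written $d$. For $y\in X^N$, with repeated entries allowed, let $\operatorname{diam}y=\max_{i,j}d(y_i,y_j)$. The diameter has *positive weak slope* [DM, Kat] at $z\in X^N$ if there are $\kappa,\delta>0$ and a continuous map $H:B_\delta(z)\times[0,\delta]\to X^N$ such that

$$
d(H(y,u),y)\le u,\qquad \operatorname{diam}H(y,u)\le\operatorname{diam}y-\kappa u. \tag{1}
$$

Otherwise $z$ is *weak-slope stationary*. Let $\Sigma^{\mathrm{WS}}(X)$ be the set of diameters of weak-slope stationary $N$-tuples, over all $N\ge2$.

**Theorem A** (Mémoli–Wang [MW, Theorem 1]). *If $[r,s)\cap\Sigma^{\mathrm{WS}}(X)=\varnothing$, then the inclusion $R_r\hookrightarrow R_s$ is a homotopy equivalence.*

We need only the qualitative part of (1). Call $z\in X^N$ *regular* if there are $\delta>0$ and a continuous map $H:B_\delta(z)\times[0,\delta]\to X^N$ such that

$$
H(y,0)=y,\qquad \operatorname{diam}H(y,u)<\operatorname{diam}y\quad\text{for }u>0. \tag{2}
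$$

This is the Morse regularity of metric critical point theory; compare [IS]. Since (1) implies (2), Theorem A follows from the next statement.

**Theorem B.** *Suppose that, for every $N\ge2$, every $N$-tuple with diameter in $[r,s)$ is regular. Then $R_r$ is a deformation retract of $R_s$.*

### Previous work

Earlier uses of diameter-decreasing deformations include Hausmann's crushings [Hau] and Katz's work on the circle, the 2-sphere and complex projective spaces [Kz]. To our knowledge, the only previous proof of Theorem A is the one in [MW, §2].

That proof first applies Corvellec's quantitative deformation theorem [C] in each $X^N$. The resulting deformations need not agree when an entry is deleted or repeated, so they do not directly deform $R_s$. Mémoli and Wang overcome this by comparing $R_s$ with three auxiliary spaces:

- a neighborhood of $X$ in the space of Katětov functions;
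- the fat realization of a Čech resolution of that neighborhood;
- the fat realization of the simplicial space of diameter sublevels.

The comparisons use a functorial nerve lemma [LMO] and realization theorems for semisimplicial spaces [ER]. A compact exhaustion handles the endpoint $s$, and Whitehead's theorem finishes the proof.

### What is new

The new observation is that the deformations do not have to agree, because they can be run one after another.

Given $p=\sum p_v[v]$, lower all its weights at the same speed. While the set of vertices with positive weight is $\sigma$, move those vertices by the deformation chosen for $\sigma$. When a vertex disappears, continue from the current positions with the deformation chosen for the smaller set. The diameter of the surviving vertices never increases. By the pigeonhole principle, some set survives long enough for its deformation to bring the diameter below $r$.

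This construction replaces the three auxiliary spaces, the nerve lemma and the realization theorems. The short lemma in Section 2 replaces Corvellec's theorem. No result of [MW] is used in the proof.

The supporting devices are known. Composing cut-off local deformations is standard in nonsmooth critical point theory [CDM, DM]. Truncating weights is familiar from the theory of partitions of unity. Rounding to a finite net by a partition of unity is used for metric thickenings in [AMMW, §5.4].

### Facts used

We quote two textbook facts about a CW complex $Z$. Both are also used in [MW].

**(F1)** Every compact subset of $Z$ lies in a finite subcomplex [Hat, Proposition A.1].

**(F2)** (Whitehead's theorem.) Let $Z'\subseteq Z$ be a subcomplex. Suppose that, for every $k\ge0$, every map $(D^k,\partial D^k)\to(Z,Z')$ is homotopic through maps of pairs to a map into $Z'$. Then $Z'$ is a deformation retract of $Z$ [Hat, §4.1, the compression criterion and Lemma 4.6].

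## 2. Shrinking tuples of a fixed size

**Lemma.** *Let $N\ge1$ and $b\ge r$. Suppose that every $N$-tuple with diameter in $[r,b]$ is regular. Then there are a number $a<r$ and maps $\eta_u:X^N\to X^N$, $u\ge0$, with $\eta_u(y)$ continuous in $(y,u)$, such that*

*(i) $\eta_0$ is the identity;*

*(ii) $\operatorname{diam}\eta_u(y)\le\operatorname{diam}y$ for all $y$ and $u$;*

*(iii) $\operatorname{diam}\eta_u(y)\le a$ whenever $\operatorname{diam}y\le b$ and $u\ge1$.*

*Proof.* The set $C=\{y\in X^N:r\le\operatorname{diam}y\le b\}$ is compact. For $z\in C$, take $\delta$ and $H$ as in (2), and put

$$
h^z_u(y)=
\begin{cases}
H\bigl(y,\ \min(u,1)\,(\delta/2-d(y,z))_+\bigr), & y\in B_\delta(z),\\
y, & \text{otherwise.}
\end{cases}
$$

This is continuous in $(y,u)$, since it equals $y$ whenever $d(y,z)\ge\delta/2$. Each map $h^z_u$ either fixes a given tuple or strictly lowers its diameter, and $h^z_1$ does the latter on $B_{\delta/2}(z)$.

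Finitely many of these smaller balls cover $C$. Let $g_u$ be the composite, in a fixed order, of the corresponding maps $h_u^z$. (If $C$ is empty, $g_u$ is the identity.) Then $g_0$ is the identity, no $g_u$ raises diameters, and $g_u=g_1$ for $u\ge1$.

If $y\in C$, some factor of $g_1$ does not fix $y$. The first such factor to be applied receives $y$ itself, so it lowers the diameter strictly. Hence $\operatorname{diam}g_1(y)<\operatorname{diam}y$ on $C$. By compactness there is $c>0$ with

$$
\operatorname{diam}g_1(y)\le\operatorname{diam}y-c\qquad(y\in C).
$$

Choose an integer $M>(b-r)/c$, and let $\eta_u$ be the $M$-th iterate of $g_u$. Then (i) and (ii) hold. Starting from diameter at most $b$, each application of $g_1$ lowers the diameter by at least $c$ until it is below $r$. So $\operatorname{diam}\eta_1(y)<r$ on the compact set $\{y:\operatorname{diam}y\le b\}$. Let $a$ be the maximum of $\operatorname{diam}\eta_1$ on this set. Since $\eta_u=\eta_1$ for $u\ge1$, (iii) follows. ∎

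## 3. Proof of Theorem B

Let $K$ be a nonempty finite subcomplex of $R_s$. We construct a homotopy $G:K\times[0,T]\to R_s$ such that

$$
G(p,0)=p,\qquad G\bigl((K\cap R_r)\times[0,T]\bigr)\subseteq R_r,\qquad G(K\times\{T\})\subseteq R_r. \tag{3}
$$

This suffices. By (F1), any map $\varphi:(D^k,\partial D^k)\to(R_s,R_r)$ has its image in such a $K$. Then $G(\varphi(\cdot),t)$ deforms $\varphi$ through maps of pairs to a map into $R_r$, and (F2) applies.

### Step 1. Choices

Let $V\subseteq X$ be the vertex set of $K$, let $n=|V|$, and put $T=1/(2n)$. For $y\in X^V$ and nonempty $S\subseteq V$, write

$$
\operatorname{diam}_Sy=\operatorname{diam}\{y_v:v\in S\}.
$$

Choose $b\in[r,s)$ that bounds the diameters of all simplices of $K$. For each simplex $\sigma$ of $K$, the Lemma gives a deformation $\eta^\sigma_u$ of $X^\sigma\cong X^{|\sigma|}$. (For $|\sigma|=1$ its hypothesis is vacuous.) Let $\eta_u^\sigma$ act on $X^V$ by moving the coordinates in $\sigma$ and fixing the others.

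Since $K$ is finite, we can choose one $a<r$ that satisfies (iii) for every $\sigma$ and also bounds the diameters of all simplices of $K\cap R_r$.

### Step 2. Moving the surviving vertices

For $p\in K$ and $t\in[0,T]$, the set of vertices surviving at time $t$ is

$$
A(p,t)=\{v\in V:p_v>t\}.
$$

It equals $\operatorname{supp}p$ at $t=0$ and shrinks as $t$ grows. It is nonempty because some $p_v\ge1/n>T$. Hence it is always a simplex of $K$.

For a simplex $\sigma$ of $K$, let $u_\sigma(p,t)$ be $2n^2$ times the length of the interval $\{\theta\in[0,t]:A(p,\theta)=\sigma\}$. Explicitly,

$$
u_\sigma(p,t)=2n^2\Bigl(\min\bigl(t,\ \min_{v\in\sigma}p_v\bigr)-\max_{v\in V\setminus\sigma}p_v\Bigr)_+ ,
$$

where an empty maximum is $0$. Thus $u_\sigma$ is continuous on $K\times[0,T]$, it vanishes at $t=0$, and

$$
\sum_\sigma u_\sigma(p,T)=2n^2T=n. \tag{4}
$$

List all simplices of $K$ as $\sigma_1,\dots,\sigma_m$ with $|\sigma_1|\ge\dots\ge|\sigma_m|$. Let $y^0\in X^V$ be the tuple with $y^0_v=v$, and define

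$$
Y(p,t)=\eta^{\sigma_m}_{u_{\sigma_m}(p,t)}\circ\cdots\circ\eta^{\sigma_1}_{u_{\sigma_1}(p,t)}\,(y^0)\ \in X^V. \tag{5}
$$

The list does not depend on $(p,t)$, so $Y$ is continuous. By (i), $Y(p,0)=y^0$.

**Claim.** *For all $p\in K$ and $t\in[0,T]$,*

$$
\operatorname{diam}_{A(p,t)}Y(p,t)\le\operatorname{diam}(\operatorname{supp}p),
\qquad
\operatorname{diam}_{A(p,T)}Y(p,T)\le a.
$$

*Proof.* Fix $(p,t)$. The factors of (5) with $u_\sigma(p,t)=0$ are identities. Each remaining factor belongs to a set $A(p,\theta)$ with $0\le\theta\le t$. These sets form a chain $S_1,\dots,S_\ell$ with

$$
S_0:=\operatorname{supp}p\ \supseteq\ S_1\supsetneq\dots\supsetneq S_\ell\ \supseteq\ A(p,t),\qquad \ell\le n.
$$

Because larger simplices come first in the list, (5) applies their deformations in the order $S_1,\dots,S_\ell$. Let $y^i$ be the tuple after the first $i$ of them, so that $y^\ell=Y(p,t)$. By (ii) and the inclusion $S_i\subseteq S_{i-1}$,

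$$
\operatorname{diam}_{S_i}y^i\ \le\ \operatorname{diam}_{S_i}y^{i-1}\ \le\ \operatorname{diam}_{S_{i-1}}y^{i-1}\qquad(1\le i\le\ell).
$$

So the numbers $\rho_i=\operatorname{diam}_{S_i}y^i$ satisfy

$$
\operatorname{diam}_{A(p,t)}Y(p,t)\le\rho_\ell\le\dots\le\rho_0=\operatorname{diam}(\operatorname{supp}p)\le b.
$$

This proves the first inequality.

Now let $t=T$. By (4) and $\ell\le n$, some $i\in\{1,\dots,\ell\}$ has $u_{S_i}(p,T)\ge1$. Since $\operatorname{diam}_{S_i}y^{i-1}\le b$, property (iii) gives $\rho_i\le a$. This proves the second inequality. ∎

### Step 3. Rounding to a finite net

A vertex that moves continuously in $X$ need not move continuously in $R_s$. We fix this by spreading its weight over nearby points of a finite net.

Choose $\varepsilon>0$ such that $a+2\varepsilon<r$, $b+2\varepsilon<s$, and distinct points of $V$ are at distance at least $\varepsilon$. Extend $V$ to a maximal set $F\subseteq X$ with this separation property. By compactness $F$ is finite. By maximality every point of $X$ is at distance less than $\varepsilon$ from $F$. Therefore

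$$
\Psi(x)=\frac{\sum_{f\in F}(\varepsilon-d(x,f))_+\,[f]}{\sum_{f\in F}(\varepsilon-d(x,f))_+}
$$

defines a continuous map from $X$ to the full simplex $\Delta^F$ on $F$. It satisfies $\operatorname{supp}\Psi(x)\subseteq B_\varepsilon(x)$, and $\Psi(v)=[v]$ for $v\in V$. Define

$$
\boxed{\;G(p,t)=\frac{\sum_{v\in V}(p_v-t)_+\,\Psi\bigl(Y(p,t)_v\bigr)}{\sum_{v\in V}(p_v-t)_+}\;}
$$

The denominator is positive because $A(p,t)$ is nonempty. So $G:K\times[0,T]\to\Delta^F$ is continuous, and $G(p,0)=\sum_vp_v\Psi(v)=p$.

Every point in the support of $G(p,t)$ is within $\varepsilon$ of some $Y(p,t)_v$ with $v\in A(p,t)$. By the Claim, the diameter of this support is at most

- $b+2\varepsilon<s$, for all $(p,t)$;
- $a+2\varepsilon<r$, if $p\in K\cap R_r$ or $t=T$.

By the first bound, $G$ takes values in the finite subcomplex $\Delta^F\cap R_s$ of $R_s$, so it is continuous as a map into $R_s$. The second bound gives the two inclusions in (3). This proves Theorem B, and hence Theorem A. ∎

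## 4. Complements

**The homotopy on an edge.** Let $K$ be a single edge $\sigma=\{v,w\}$, and put $(v',w')=\eta^\sigma_1(v,w)$. Before rounding, the final map replaces the edge by a path in three parts. The first quarter of the edge follows the track from $v$ to $v'$. The middle half crosses the short edge from $v'$ to $w'$. The last quarter follows the track from $w'$ back to $w$.

**A fixed number of labels.** The same proof gives the connectivity estimate [MW, Corollary 2.15], again under the weaker hypothesis. Recall that an inclusion is *$j$-connected* if the condition in (F2) holds for $0\le k\le j$.

**Theorem C.** *Fix $N\ge2$. If every $N$-tuple with diameter in $[r,s)$ is regular, then $R_r\hookrightarrow R_s$ is $(N-1)$-connected.*

*Proof.* For $q\le N$, let $\iota:X^q\to X^N$ repeat the last entry, and let $\pi:X^N\to X^q$ keep the first $q$ entries. Then $\pi\iota$ is the identity, $\iota$ preserves diameters, and $\pi$ does not raise them. So if $\eta_u$ satisfies (i)–(iii) on $X^N$, then $\pi\eta_u\iota$ satisfies them on $X^q$.

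Section 3 uses deformations of $X^q$ only for $q\le\dim K+1$. It therefore gives (3) whenever $\dim K\le N-1$. By cellular approximation for pairs [Hat, Example 4.11], a map $(D^k,\partial D^k)\to(R_s,R_r)$ is homotopic through maps of pairs to a map into the $k$-skeleton. For $k\le N-1$, its image then lies in such a $K$ by (F1), and $G$ deforms it into $R_r$. ∎

**The hypothesis of Theorem B is strictly weaker.** Take $X=[0,1]$ with the metric $|x-x'|^\alpha$, where $0<\alpha<1$. Mémoli and Wang show that $\Sigma^{\mathrm{WS}}(X)=[0,1]$ [MW, Example 6.7], so Theorem A applies to no $r\le1$. However, $H(y,u)=(1-u)y$ satisfies (2) near every tuple of positive diameter. Theorem B therefore applies to all $0<r<s$.

## References

[AMMW] H. Adams, F. Mémoli, M. Moy and Q. Wang, *The persistent topology of optimal transport based metric thickenings*, Algebr. Geom. Topol. 24 (2024), 393–447; arXiv:2109.15061.

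[C] J.-N. Corvellec, *Quantitative deformation theorems and critical point theory*, Pacific J. Math. 187 (1999), 263–279.

[CDM] J.-N. Corvellec, M. Degiovanni and M. Marzocchi, *Deformation properties for continuous functionals and critical point theory*, Topol. Methods Nonlinear Anal. 1 (1993), 151–171.

[DM] M. Degiovanni and M. Marzocchi, *A critical point theory for nonsmooth functionals*, Ann. Mat. Pura Appl. 167 (1994), 73–100.

[ER] J. Ebert and O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019), 2099–2150.

[Hat] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[Hau] J.-C. Hausmann, *On the Vietoris–Rips complexes and a cohomology theory for metric spaces*, in Prospects in Topology, Ann. of Math. Stud. 138, Princeton University Press, 1995, 175–188.

[IS] A. Ioffe and E. Schwartzman, *Metric critical point theory 1. Morse regularity and homotopic stability of a minimum*, J. Math. Pures Appl. 75 (1996), 125–153.

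[Kat] G. Katriel, *Mountain pass theorems and global homeomorphism theorems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994), 189–209.

[Kz] M. Katz, *On neighborhoods of the Kuratowski imbedding beyond the first extremum of the diameter functional*, Fund. Math. 137 (1991), 161–175.

[LMO] S. Lim, F. Mémoli and O. B. Okutan, *Vietoris–Rips persistent homology, injective metric spaces, and the filling radius*, Algebr. Geom. Topol. 24 (2024), 1019–1100.

[MW] F. Mémoli and Q. Wang, *Critical diameters and Vietoris–Rips filtrations*, arXiv:2609.33009 (2026).
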